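\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\U}{\mathcal{U}}

\numberwithin{equation}{section}

\begin{document}

\title[Unimodular columns and stability of the real rank]{Approximation by unimodular columns and the stability of the real rank of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every value of the real rank of a C$^*$-algebra is axiomatizable, and that every finite value is stable under small perturbations, both in the Kadison-Kastler and in the Banach-Mazur distance. In particular, the formula
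$$\rr\Big(\prod\nolimits_{\U}A_j\Big)=\lim\nolimits_{\U}\rr(A_j)$$
holds for every ultraproduct of C$^*$-algebras. This answers a question of Christensen, Sinclair, Smith and White, and a question of Farah, Hart, Lupini, Robert, Tikuisis, Vignati and Winter. The proofs rest on two uniform estimates for the approximation of self-adjoint tuples by unimodular ones, which we obtain by moving a tuple along the real part of its range tripotent. With the help of the recent strong Kadison-Kastler theorem for von Neumann algebras, we also find an absolute constant $\gamma_0>0$ such that any two C$^*$-algebras at Kadison-Kastler distance less than $\gamma_0$ have the same real rank, finite or infinite.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{BP91}, Brown and Pedersen attached to every C$^*$-algebra a noncommutative covering dimension, its \emph{real rank}. A tuple $(a_1,\dots,a_n)$ of self-adjoint elements of a unital C$^*$-algebra $A$ is called \emph{unimodular} if $a_1^2+\dots+a_n^2$ is invertible. The real rank $\rr(A)\in\{0,1,\dots,\infty\}$ is determined by the following rule: $\rr(A)<n$ exactly when every self-adjoint $n$-tuple is a limit of unimodular self-adjoint $n$-tuples. In the non-unital case one passes to the unitization. For a compact Hausdorff space $X$ one has $\rr(C(X))=\dim X$.\smallskip

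This definition is purely qualitative. When the approximation is possible, it gives no bound for the inverses involved. When the approximation fails, it does not say by how much. Both pieces of information are needed to compare the real ranks of two algebras which agree only approximately. The standard measure of such agreement is the \emph{Kadison-Kastler distance} $d(A,B)$ between C$^*$-subalgebras of $B(H)$, that is, the Hausdorff distance between their closed unit balls \cite{KK}. Christensen, Sinclair, Smith and White showed that real rank zero passes from $A$ to $B$ when $d(A,B)<\frac18$ (see \cite[Theorem 6.3]{CSSW}), and they raised the next problem in \cite[Question 7.3]{CSSW}.

\begin{problem}\label{q KK}
Are the higher values of the real rank stable under small perturbations?
\end{problem}

A companion problem comes from model theory. A class of C$^*$-algebras is \emph{axiomatizable} if it is the class of models of a theory in the logic of metric structures. Equivalently, it is closed under isomorphisms, ultraproducts and ultraroots (cf. \cite[Theorem 2.4.1]{FHL}). The algebras of real rank zero form such a class \cite[Theorem 2.5.1]{FHL}. The remaining values are the subject of \cite[Question 3.9.3]{FHL}, which Thiel records as open in \cite{Thiel}.

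\begin{problem}\label{q ax}
Given $r\geq1$, is the class of C$^*$-algebras of real rank at most $r$ axiomatizable?
\end{problem}

Let us review what else is known. Sufficiently close separable nuclear C$^*$-algebras are isomorphic \cite{CSSWW}, which settles Problem \ref{q KK} for them. This route is not available in general. Arbitrarily close C$^*$-algebras can fail to be isomorphic \cite{ChoiChr}, and arbitrarily close separable ones can fail to be unitarily conjugate \cite{OAI2}. For the stable rank, the analogues of both problems have positive answers, due to Farah et al.\ \cite[Proposition 3.8.1]{FHL} and to Farah and R{\o}rdam \cite[Theorem 1.7]{FR}; the admissible size of the perturbation there depends on the rank. Farah and R{\o}rdam follow \cite{Ror} and \cite{BP95}: they regard a tuple as a column $a=v|a|$ and replace it by $vf(|a|)$ for suitable functions $f$. As soon as $n\geq2$, this operation destroys the self-adjointness of the coordinates. We know of no earlier solution of either problem for a positive value of the real rank.\smallskip

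Our starting point is the work of Jamjoom, Peralta, Siddiqui and Tahlawi on Brown-Pedersen quasi-invertible elements in JB$^*$-triples \cite{JPST}. They prove that the function $m_q$, which measures how quasi-invertible an element is, is $1$-Lipschitz. They then observe that it grows at unit speed in the direction of the range tripotent,
\begin{equation}\label{eq push}
m_q(b+\beta r(b))=m_q(b)+\beta\qquad(\beta\geq0),
\end{equation}
for every quasi-invertible $b$. Thus any quasi-invertible approximant can be exchanged for one with a definite lower bound (see \cite[Theorem 3.1 and Proposition 4.4]{JPST}; a C$^*$-algebraic forerunner is \cite[Proposition 1.7]{BP95}). We apply this idea in the JB$^*$-triple of columns over a C$^*$-algebra. The range tripotent of a self-adjoint column need not be self-adjoint. However, passing to its real part only adds a positive term to the relevant estimate.\smallskip

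In section 2 we prove the resulting self-adjoint substitute for \eqref{eq push} (Lemma \ref{l push}). We then use it to transport unimodular perturbations from one column to another.\smallskip

Section 3 contains the main estimate. There are explicit constants $\kappa_n>0$ such that, in every unital C$^*$-algebra with $\rr(A)\geq n$, the self-adjoint columns of length $n$ and norm at most one reach distances up to at least $\kappa_n$ from the unimodular ones (Theorem \ref{t gap}).\smallskip

In section 4 we deduce the formulae
$$\rr\Big(\prod\nolimits_{\U}A_j\Big)=\lim\nolimits_{\U}\rr(A_j),\qquad \rr\Big(\prod\nolimits_{j}A_j\Big)=\sup\nolimits_j\rr(A_j),$$
and we solve Problem \ref{q ax} (Theorem \ref{t ultra} and Corollaries \ref{c axiom} and \ref{c products}). As applications, we obtain universal separable C$^*$-algebras of each finite real rank, and the stability of the real rank in the Banach-Mazur distance.\smallskip

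Problem \ref{q KK} is solved in section 5. Theorem \ref{t KK n} shows that
$$d(A,B)<\frac{\kappa_n}{27n}\quad\Longrightarrow\quad\min\{\rr(A),n\}=\min\{\rr(B),n\}.$$
Our last result, Theorem \ref{t KK universal}, removes the dependence on $n$: there is $\gamma_0>0$ such that $d(A,B)<\gamma_0$ implies $\rr(A)=\rr(B)$. Its proof quotes the strong Kadison-Kastler theorem for von Neumann algebras from the recent preprint \cite{OAI1}. The results up to and including Theorem \ref{t KK n} do not depend on that preprint.

\section{Unimodular columns and Brown-Pedersen invertibility}\label{sec:columns}

In this section and the next, $n\geq1$ is an integer and $A$ is a unital C$^*$-algebra, acting faithfully and unitally on a Hilbert space $H$. The elements of $A^n$ are columns, regarded as operators from $H$ to $H^n$. For $x=(x_i)\in A^n$, the adjoint $x^*$ is a row, $|x|=(\sum_ix_i^*x_i)^{1/2}$ and $\|x\|=\|\,|x|\,\|$. An element $y\in A$ multiplies a column coordinatewise on either side. We also write $y$ for the diagonal matrix $y1_n\in M_n(A)$.\smallskip

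We denote by $x^\sharp$ the \emph{column} $(x_i^*)$, and we put $A^n_{\sa}=\{x\in A^n:x=x^\sharp\}$. Then
$$\|x^\sharp\|\leq\sqrt n\,\|x\|,\qquad (yxz)^\sharp=z^*x^\sharp y^*\qquad(y,z\in A).$$
If $d\in A^n_{\sa}$ and $f\in A$ is a positive contraction, then $d-fdf=d(1-f)+(d(1-f))^\sharp f$, and hence
\begin{equation}\label{eq cut}
\|d-fdf\|\leq2\sqrt n\,\|d(1-f)\|.
\end{equation}

For $x\in A^n$ we set
$$m(x):=\min\Sp(|x|)=\inf\{\|x\xi\|:\xi\in H,\ \|\xi\|=1\},$$
and we say that $x$ is \emph{unimodular} if $m(x)>0$. The second expression shows that $|m(x)-m(x')|\leq\|x-x'\|$. It also shows that unimodularity is unaffected by multiplication by invertible elements of $M_n(A)$ on the left and of $A$ on the right. We further define
\begin{align*}
\alpha(a)&:=\inf\{\|a-b\|:b\in A^n_{\sa}\hbox{ unimodular}\}\qquad(a\in A^n_{\sa}),\\
\omega_n(A)&:=\sup\{\alpha(a):a\in A^n_{\sa},\ \|a\|\leq1\}.
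\end{align*}
The function $\alpha$ is positively homogeneous and $\alpha(a)\leq\omega_n(A)\|a\|\leq\|a\|$. By the definition of the real rank, $\rr(A)<n$ if and only if $\omega_n(A)=0$.\smallskip

The space $A^n$ is a JB$^*$-triple for the product $\{x,y,z\}=\frac12(xy^*z+zy^*x)$. The range tripotent of a unimodular column $x$ is the isometry $r(x)=x|x|^{-1}$, which is a complete tripotent. Thus $x$ is Brown-Pedersen quasi-invertible, and $m(x)$ is the number $m_q(x)$ of \cite{JPST}. Our first lemma is the version of \eqref{eq push} which stays inside $A^n_{\sa}$.

\begin{lemma}\label{l push}
Let $a\in A^n_{\sa}$ and $\mu>\alpha(a)$. Then there exists $d\in A^n_{\sa}$ such that $\|d\|\leq4\sqrt n\,\mu$ and $m(a+d)\geq\mu$.
\end{lemma}

\begin{proof}
Suppose that $b\in A^n_{\sa}$ satisfies $m(b)\geq\nu>0$. Put $v=r(b)+r(b)^\sharp\in A^n_{\sa}$, so that $v_i=b_i|b|^{-1}+|b|^{-1}b_i$ and $\|v\|\leq2\sqrt n$. The element
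$$b^*v=|b|+\sum_{i=1}^nb_i|b|^{-1}b_i$$
is self-adjoint and dominates $|b|$. Therefore, for every $\beta\geq0$,
$$|b+\beta v|^2=|b|^2+2\beta\,b^*v+\beta^2|v|^2\geq(\nu^2+2\beta\nu)1.$$
The choice $\beta=\frac32\nu$ produces $b'\in A^n_{\sa}$ with $m(b')\geq2\nu$ and $\|b'-b\|\leq3\sqrt n\,\nu$.\smallskip

Now take a unimodular $b\in A^n_{\sa}$ with $\|a-b\|<\mu$, and an integer $p\geq1$ with $m(b)\geq2^{-p}\mu$. Apply the previous paragraph successively with $\nu=2^{-p}\mu,\dots,2^{-1}\mu$. The final column $c\in A^n_{\sa}$ satisfies $m(c)\geq\mu$ and $\|c-b\|\leq3\sqrt n\,\mu$. We may take $d=c-a$.
\end{proof}

The lower bound in Lemma \ref{l push} is proportional to the size of the perturbation, so it survives errors of second order. To exploit this we introduce some notation. Given $a\in A^n_{\sa}$ and $W\in M_n(A)$, let $\|W\|_a\in[0,\infty]$ be the infimum of the constants $t\geq0$ satisfying
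$$\|W^*\zeta\|\leq t\,\big\|\,|a|\zeta\,\big\|\qquad(\zeta\in H^n),$$
or, equivalently, $WW^*\leq t^2|a|^21_n$. This quantity is subadditive in $W$. Moreover,
\begin{equation}\label{eq seminorm}
\|WT\|_a\leq\|W\|_a\|T\|,\qquad \|W\|_a\leq\|S\|\,\|W\|_{Sa},\qquad \|aY\|_a\leq\sqrt n\,\|Y\|,
\end{equation}
whenever $T\in M_n(A)$, $Y\in M_{1,n}(A)$, and $S\in M_n(A)$ is invertible with $Sa\in A^n_{\sa}$. The first inequality is immediate. The second follows from $|Sa|^2\leq\|S\|^2|a|^2$. The third follows from $\|a^*\zeta\|\leq\sum_i\|a_i\zeta_i\|\leq\sqrt n\,\|\,|a|\zeta\|$.

\begin{lemma}\label{l transport}
Let $a\in A^n_{\sa}$, and let $S\in M_n(A)$ be an invertible matrix such that $Sa\in A^n_{\sa}$. Suppose that $S^{-1}=Z+aY$, where $Z\in M_n(A)$ and $Y\in M_{1,n}(A)$. Let $\Lambda\geq1$ be a real number which bounds each of
$$\|S\|,\quad\|S^{-1}\|,\quad\|Z\|,\quad\|Y\|,\quad\|Z-1\|_a.$$
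If $\alpha(Sa)<(72\,n^{3/2}\Lambda^3)^{-1}$, then
$$\alpha(a)\leq12\,n\max\{1,\|Z\|\}\,\alpha(Sa).$$
\end{lemma}

\begin{proof}
Fix $\mu$ with $\alpha(Sa)<\mu<(72\,n^{3/2}\Lambda^3)^{-1}$. Lemma \ref{l push} provides $d\in A^n_{\sa}$ with $\|d\|\leq4\sqrt n\,\mu$ and $m(Sa+d)\geq\mu$. Put $y=Yd\in A$, $w=(Z-1)d\in A^n$, and
$$b=a+d+w+w^\sharp=a+Zd+w^\sharp\in A^n_{\sa}.$$
We shall show that $b$ is unimodular. Since $\|y\|\leq4\sqrt n\,\Lambda\mu<1$, the element $1+y$ is invertible. We have
\begin{align}
S^{-1}(Sa+d)&=a(1+y)+Zd,\label{eq tr1}\\
b(1+y)&=S^{-1}(Sa+d)+Zdy+w^\sharp(1+y).\label{eq tr2}
\end{align}
The diagonal entries of the inequality $ww^*\leq\|d\|^2\Lambda^2|a|^21_n$ give $w_iw_i^*\leq\|d\|^2\Lambda^2|a|^2$ for each $i$. Summing over $i$, we obtain
\begin{equation}\label{eq tr3}
\|w^\sharp\eta\|\leq\sqrt n\,\Lambda\|d\|\,\|a\eta\|\leq4n\Lambda\mu\,\|a\eta\|\qquad(\eta\in H).
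\end{equation}

Let $\xi\in H$ be a unit vector, and set $s=\|(Sa+d)\xi\|\geq\mu$. By \eqref{eq tr1},
$$\|a(1+y)\xi\|\leq\Lambda s+4\sqrt n\,\Lambda\mu\leq5\sqrt n\,\Lambda s.$$
Hence \eqref{eq tr3} yields $\|w^\sharp(1+y)\xi\|\leq20\,n^{3/2}\Lambda^2\mu s$. We also have $\|Zdy\xi\|\leq\Lambda^2\|d\|^2\leq16\,n\Lambda^2\mu s$. It follows from \eqref{eq tr2} that
$$\|b(1+y)\xi\|\geq\frac s\Lambda-36\,n^{3/2}\Lambda^2\mu s\geq\frac{s}{2\Lambda}\geq\frac{\mu}{2\Lambda}.$$
Thus $b$ is unimodular, and
$$\alpha(a)\leq\|b-a\|\leq\big(\|Z\|+\sqrt n\,(\|Z\|+1)\big)\|d\|\leq12\,n\max\{1,\|Z\|\}\,\mu.$$
It remains to let $\mu$ decrease to $\alpha(Sa)$.
\end{proof}

The last lemma of this section will be needed only for Theorem \ref{t KK universal}. It says that a fixed \emph{relative} error is no obstacle to approximation.

\begin{lemma}\label{l relative}
Let $b,c\in A^n_{\sa}$ and $\delta>0$. Suppose that $c$ is unimodular and that
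$$\|(b-c)\xi\|\leq\tfrac14\big(\|b\xi\|+\delta\|\xi\|\big)\qquad(\xi\in H).$$
Then $\alpha(b)\leq2\sqrt n\,\delta$.
\end{lemma}

\begin{proof}
Put $d=b-c$. Since $\|b\xi\|\leq\|c\xi\|+\|d\xi\|$, the hypothesis gives
$$\|d\xi\|\leq\tfrac13\big(\|c\xi\|+\delta\|\xi\|\big)\qquad(\xi\in H).$$
Let $f=|c|(|c|+\delta)^{-1}$. By functional calculus, both $\|cf\xi\|$ and $\delta\|f\xi\|$ are at most $\|c\xi\|$. Hence $\|fdf\xi\|\leq\frac23\|c\xi\|$, and the self-adjoint column $c+fdf$ is unimodular. On the other hand, $\|c(1-f)\|\leq\delta$, so $\|d(1-f)\|\leq\delta$. By \eqref{eq cut},
$$\|b-(c+fdf)\|=\|d-fdf\|\leq2\sqrt n\,\delta,$$
as required.
\end{proof}

\section{Distance to the unimodular columns}\label{sec:gap}

Our aim in this section is to show that $\omega_n(A)$ cannot be small without being zero. The corresponding fact for arbitrary columns is due to R{\o}rdam \cite{Ror} for $n=1$, and to Farah and R{\o}rdam \cite{FR} in general; it is proved by truncating $|a|$. We shall instead shrink a self-adjoint column in small steps. Each step multiplies the bound on its norm by $0.95$, while the cost of transporting a perturbation back, as measured by $\|Z\|$ in Lemma \ref{l transport}, grows only by the factor $1.03$.

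\begin{proposition}\label{p shrink}
Let $\rho>0$ and let $a\in A^n_{\sa}$ satisfy $\|a\|\leq\rho$. Then there exist $S,Z\in M_n(A)$ and $Y\in M_{1,n}(A)$ with the following properties:
\begin{enumerate}[$(a)$]
\item $Sa\in A^n_{\sa}$ and $\|Sa\|\leq0.95\,\rho$;
\item $\|S-1\|\leq\frac1{10}$ and $\|S^{-1}-1\|_a\leq\sqrt n/\rho$;
\item $S^{-1}=Z+aY$, $\|Z\|\leq1.03$ and $\|Y\|\leq4\sqrt n/\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\rho=1$. We shall use several times that $s/(s^2+t)\leq1/(2\sqrt t)$ for $s\geq0$ and $t>0$. Put $h=a^*a$ and $\tau=\frac1{4n}$, and define
$$f=h(h+\tau)^{-1}\in A,\qquad P=a(h+\tau)^{-1}a^*=aa^*(aa^*+\tau)^{-1}\in M_n(A).$$
Both are positive contractions. Let $X=fP$ and $S=1-\frac1{10}X$.\smallskip

$(a)$ Since $Pa=af$, the column
$$Sa=a-\tfrac1{10}faf=\tfrac9{10}a+\tfrac1{10}(a-faf)$$
is self-adjoint. Moreover, $\|a(1-f)\|=\tau\|a(h+\tau)^{-1}\|\leq\frac{1}{4\sqrt n}$. By \eqref{eq cut} we get $\|a-faf\|\leq\frac12$, and so $\|Sa\|\leq0.95$.\smallskip

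$(b)$ As $\|X\|\leq1$, we have $\|S-1\|\leq\frac1{10}$ and $\|S^{-1}\|\leq\frac{10}9$. The inequalities $XX^*\leq f^21_n$ and $f^2\leq h/(4\tau)=nh$ show that $\|X\|_a\leq\sqrt n$. Now apply \eqref{eq seminorm} to $S^{-1}-1=\frac1{10}XS^{-1}$.\smallskip

$(c)$ Let $\sigma=\tau/10$, and consider the positive contraction
$$Q=\sigma(aa^*+\sigma)^{-1}=1-a(h+\sigma)^{-1}a^*.$$
Set $Z=QS^{-1}$ and $Y=(h+\sigma)^{-1}a^*S^{-1}$. Then $S^{-1}=Z+aY$ and $\|Y\|\leq\frac{10}9\sqrt{10n}\leq4\sqrt n$. Both $P$ and $Q$ are functions of $aa^*$, so
$$\|XQ\|\leq\|PQ\|\leq\sup_{s\geq0}\frac{s\,\sigma}{(s+\tau)(s+\sigma)}\leq\frac\sigma\tau=\frac1{10}.$$
It follows that
$$\big\|Q(1+\tfrac1{10}X)\big\|^2=\big\|Q(1+\tfrac1{10}X)(1+\tfrac1{10}X^*)Q\big\|\leq1+\tfrac2{10}\|XQ\|+\tfrac1{100}\leq1.03.$$
Finally, $S^{-1}=1+\frac1{10}X+\frac1{100}X^2S^{-1}$, and hence $\|Z\|\leq\sqrt{1.03}+\frac1{90}<1.03$.
\end{proof}

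For each $n\geq1$ we define
\begin{equation}\label{eq constants}
N_n=\lceil50\log(24n)\rceil,\qquad\Lambda_n=5nN_n2^{N_n},\qquad\kappa_n=(72\,n^{3/2}\Lambda_n^3)^{-1},
\end{equation}
where $\log$ is the natural logarithm. The sequence $(\kappa_n)$ is decreasing, and $1/\kappa_n$ is bounded by a polynomial in $n$.

\begin{theorem}\label{t gap}
Let $A$ be a unital C$^*$-algebra with $\rr(A)\geq n$. Then $\omega_n(A)\geq\kappa_n$.
\end{theorem}

\begin{proof}
Write $\omega=\omega_n(A)$ and $N=N_n$. We assume that $\omega<\kappa_n$ and prove that $\omega=0$.\smallskip

Fix $a\in A^n_{\sa}$ with $\|a\|\leq1$, and put $a^{(0)}=a$. For $j=0,\dots,N-1$, apply Proposition \ref{p shrink} to $a^{(j)}$ with $\rho=0.95^j$. Call the resulting matrices $S_j$, $Z_j$, $Y_j$, and set $a^{(j+1)}=S_ja^{(j)}$. With $S=S_{N-1}\cdots S_0$ we have $Sa=a^{(N)}\in A^n_{\sa}$ and $\|Sa\|\leq0.95^N$. Clearly $\|S\|,\|S^{-1}\|\leq2^N$.\smallskip

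Let $R_0=1$ and $R_j=S_0^{-1}\cdots S_{j-1}^{-1}$. Since $R_ja^{(j)}=a$, we have
$$R_{j+1}=R_j(Z_j+a^{(j)}Y_j)=R_jZ_j+aY_j.$$
By induction, $S^{-1}=R_N=Z+aY$, where
$$Z=Z_0\cdots Z_{N-1},\qquad Y=\sum_{j=0}^{N-1}Y_jZ_{j+1}\cdots Z_{N-1}.$$
In particular, $\|Z\|\leq1.03^N$ and $\|Y\|\leq4\sqrt n\,N2^N$.\smallskip

To estimate $\|Z-1\|_a$ we use the telescoping identity
$$S^{-1}-1=\sum_{j=0}^{N-1}(S_j^{-1}-1)S_{j+1}^{-1}\cdots S_{N-1}^{-1}.$$
By \eqref{eq seminorm},
$$\|S_j^{-1}-1\|_a\leq1.1^j\,\|S_j^{-1}-1\|_{a^{(j)}}\leq1.1^j\,0.95^{-j}\sqrt n\leq2^j\sqrt n.$$
Thus $\|S^{-1}-1\|_a\leq\sqrt n\,N2^N$. A further application of \eqref{eq seminorm} gives
$$\|Z-1\|_a\leq\|S^{-1}-1\|_a+\sqrt n\,\|Y\|\leq5nN2^N=\Lambda_n.$$

Since $\alpha(Sa)\leq0.95^N\omega<\kappa_n$, Lemma \ref{l transport} applies with $\Lambda=\Lambda_n$. As $1.03\cdot0.95<e^{-1/50}$, we obtain
$$\alpha(a)\leq12\,n\,(1.03\cdot0.95)^N\omega\leq12\,n\,e^{-N/50}\omega\leq\frac\omega2.$$
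Taking the supremum over $a$, we get $\omega\leq\omega/2$. Hence $\omega=0$, that is, $\rr(A)<n$.
\end{proof}

\section{The real rank of an ultraproduct}\label{sec:ultra}

From now on C$^*$-algebras need not be unital. We write $A^+$ for the algebra obtained by adjoining a new unit to $A$. When $A$ is already unital, $A^+\cong A\oplus\mathbb C$, so $\rr(A^+)=\rr(A)$ in all cases. Limits of real ranks are taken in the compact space $\{0,1,\dots,\infty\}$.

\begin{theorem}\label{t ultra}
Let $(A_j)_{j\in J}$ be a family of C$^*$-algebras and let $\U$ be an ultrafilter on $J$. Then
$$\rr\Big(\prod\nolimits_{\U}A_j\Big)=\lim\nolimits_{\U}\rr(A_j).$$
\end{theorem}

\begin{proof}
Since $(\prod_{\U}A_j)^+\cong\prod_{\U}A_j^+$, we may assume that every $A_j$ is unital. Put $A=\prod_{\U}A_j$ and fix $n\geq1$. It suffices to prove that $\rr(A)<n$ if and only if the set $J_n=\{j:\rr(A_j)<n\}$ belongs to $\U$.\smallskip

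Suppose that $J_n\in\U$. Let $a\in A^n_{\sa}$ be represented by a bounded family of self-adjoint columns $a^{(j)}$, and let $\mu>0$. For $j\in J_n$, Lemma \ref{l push} gives a self-adjoint column $d^{(j)}$ with $\|d^{(j)}\|\leq4\sqrt n\,\mu$ and $|a^{(j)}+d^{(j)}|^2\geq\mu^21$. These columns define $d\in A^n_{\sa}$ with $\|d\|\leq4\sqrt n\,\mu$ and $|a+d|^2\geq\mu^21$. As $\mu$ is arbitrary, $\alpha(a)=0$. Thus $\rr(A)<n$.\smallskip

Suppose now that $J_n\notin\U$. For each $j\notin J_n$, Theorem \ref{t gap} provides $a^{(j)}\in(A_j)^n_{\sa}$ with $\|a^{(j)}\|\leq1$ and $\alpha(a^{(j)})\geq\kappa_n/2$. Let $a\in A^n_{\sa}$ be the column they represent. If $b\in A^n_{\sa}$ is unimodular and is represented by self-adjoint columns $b^{(j)}$, then $b^{(j)}$ is unimodular for all $j$ in some member of $\U$. Consequently $\|a-b\|=\lim_{\U}\|a^{(j)}-b^{(j)}\|\geq\kappa_n/2$. Thus $\rr(A)\geq n$.
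\end{proof}

We can now answer Problem \ref{q ax}.

\begin{corollary}\label{c axiom}
For every $r\in\{0,1,\dots,\infty\}$, each of the conditions $\rr(A)\leq r$, $\rr(A)\geq r$ and $\rr(A)=r$ defines an axiomatizable class of C$^*$-algebras. In particular, elementarily equivalent C$^*$-algebras have the same real rank.
\end{corollary}

\begin{proof}
These classes are closed under isomorphisms and, by Theorem \ref{t ultra}, under ultraproducts and ultraroots. Apply \cite[Theorem 2.4.1]{FHL}.
\end{proof}

\begin{corollary}\label{c products}
For every non-empty family $(A_j)$ of C$^*$-algebras we have $\rr(\prod_jA_j)=\sup_j\rr(A_j)$. For every sequence $(A_j)$ we have
$$\rr\Big(\prod\nolimits_jA_j\Big/\bigoplus\nolimits_jA_j\Big)=\limsup_{j\to\infty}\rr(A_j).$$
\end{corollary}

\begin{proof}
The real rank does not increase on passing to quotients or to closed ideals (for ideals see \cite[Th\'eor\`eme 1.4]{Hassan}). If $\rr(A_j)<n$ for all $j$, a coordinatewise application of Lemma \ref{l push}, as in the proof of Theorem \ref{t ultra}, gives $\rr(\prod_jA_j^+)<n$. The algebra $\prod_jA_j$ is an ideal of $\prod_jA_j^+$ and has every $A_j$ as a quotient. This proves the first formula.\smallskip

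The algebra in the second formula is a quotient of $\prod_{j\geq k}A_j$ for every $k$. It also maps onto $\prod_{\U}A_j$ for every free ultrafilter $\U$. The first formula and Theorem \ref{t ultra} therefore give the two required inequalities.
\end{proof}

Chigogidze and Valov \cite{CV} modified the real rank by writing a bound on inverses into its definition, and they constructed universal separable algebras for this \emph{bounded rank}. Such algebras can now be obtained for the real rank itself. The case $r=0$ is due to Chigogidze \cite{Chi}.

\begin{corollary}\label{c universal}
For every integer $r\geq0$ there is a separable unital C$^*$-algebra of real rank $r$ which has every separable unital C$^*$-algebra of real rank at most $r$ as a quotient.
\end{corollary}

\begin{proof}
Every separable unital C$^*$-algebra is a quotient of $F=C^*(\mathbb F_\infty)$. Let $E$ be the product of the algebras $F/I$, where $I$ runs over the proper closed ideals with $\rr(F/I)\leq r$. By Corollary \ref{c products}, $\rr(E)\leq r$.\smallskip

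Let $D_0$ be the image of $F$ in $E$. Given a separable C$^*$-subalgebra $D_k$ of $E$, choose a larger separable one, $D_{k+1}$, in which every self-adjoint $(r+1)$-tuple over $D_k$ is a limit of unimodular self-adjoint tuples. The closure $D$ of $\bigcup_kD_k$ has real rank at most $r$ and maps onto every factor $F/I$. One of these factors is isomorphic to $C([0,1]^r)$, so $\rr(D)=r$.
\end{proof}

Our next result shows that an approximate knowledge of the underlying Banach space is enough to detect a finite real rank.

\begin{corollary}\label{c BM}
For every $n\geq1$ there exists $\eta_n>0$ with the following property. If $T:A\to B$ is a bounded linear bijection between C$^*$-algebras and $\|T\|\,\|T^{-1}\|<1+\eta_n$, then $\min\{\rr(A),n\}=\min\{\rr(B),n\}$.
\end{corollary}

\begin{proof}
Otherwise there are linear bijections $T_j:A_j\to B_j$ with $\|T_j\|=1$, $\|T_j^{-1}\|\to1$ and $\min\{\rr(A_j),n\}\neq\min\{\rr(B_j),n\}$. Let $A$ and $B$ be the ultraproducts of these two sequences along a free ultrafilter. By Theorem \ref{t ultra}, $\rr(A)\neq\rr(B)$.\smallskip

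On the other hand, the maps $T_j$ induce a surjective linear isometry from $A$ to $B$. Linearly isometric C$^*$-algebras are Jordan $^*$-isomorphic (see \cite{Kad} and, for the non-unital case, \cite{PS}). Hence there is a unital Jordan $^*$-isomorphism from $A^+$ onto $B^+$. It is an isometric order isomorphism which preserves squares, so it preserves unimodularity of self-adjoint tuples in both directions. Therefore $\rr(A)=\rr(B)$, a contradiction.
\end{proof}

\section{The real rank of close C$^*$-algebras}\label{sec:close}

Let $A,B\subseteq B(H)$ be C$^*$-algebras with $d(A,B)<\gamma$. We realize $A^+$ and $B^+$ on $H\oplus\mathbb C$, with the identity operator as their common unit. If $x=x_0+\lambda1\in A^+$, with $x_0\in A$, then $\|x_0\|\leq2\|x\|$. Hence some $y\in B^+$ satisfies $\|x-y\|\leq2\gamma\|x\|$, and $y$ can be taken self-adjoint when $x$ is. We note two consequences:
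\begin{enumerate}[$(i)$]
\item for every $x\in(A^+)^n_{\sa}$ there is $y\in(B^+)^n_{\sa}$ with $\|x-y\|\leq2\sqrt n\,\gamma\|x\|$, and the same holds with $A$ and $B$ interchanged;
\item $d(A^+,B^+)\leq4\,d(A,B)$.
\end{enumerate}

The following theorem answers Problem \ref{q KK} with explicit constants.

\begin{theorem}\label{t KK n}
Let $n\geq1$, and let $A,B\subseteq B(H)$ be C$^*$-algebras such that $d(A,B)<\kappa_n/(27n)$, where $\kappa_n$ is given by \eqref{eq constants}. Then
$$\min\{\rr(A),n\}=\min\{\rr(B),n\}.$$
\end{theorem}

\begin{proof}
The numbers $\kappa_n/(27n)$ decrease with $n$, and the hypothesis is symmetric. It is therefore enough to show that $\rr(A)<n$ implies $\rr(B)<n$.\smallskip

Put $\gamma=\kappa_n/(27n)$, and let $b\in(B^+)^n_{\sa}$ satisfy $\|b\|\leq1$. By $(i)$ there is $a\in(A^+)^n_{\sa}$ with $\|a-b\|\leq2\sqrt n\,\gamma$. Since $\alpha(a)=0$, Lemma \ref{l push} gives $a'\in(A^+)^n_{\sa}$ with
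$$m(a')\geq5\sqrt n\,\gamma,\qquad\|a'-a\|\leq20\,n\gamma.$$
As $\|a'\|\leq2$, there is $b'\in(B^+)^n_{\sa}$ with $\|b'-a'\|\leq4\sqrt n\,\gamma$. Then $m(b')\geq\sqrt n\,\gamma>0$ and $\|b'-b\|\leq26\,n\gamma$. Hence $\omega_n(B^+)\leq26\,n\gamma<\kappa_n$, and Theorem \ref{t gap} shows that $\rr(B)<n$.
\end{proof}

We turn to a constant which does not depend on $n$. Here we quote two perturbation theorems. For every $\eta>0$ there exists $\gamma(\eta)>0$ for which both of the following statements hold, on every Hilbert space $K$.

\begin{enumerate}
\item[(P1)] (See \cite{OAI1}.) If $\mathcal M,\mathcal N\subseteq B(K)$ are von Neumann algebras containing $1_K$ and $d(\mathcal M,\mathcal N)<\gamma(\eta)$, then $\mathcal N=w\mathcal Mw^*$ for some unitary $w\in B(K)$ with $\|w-1\|\leq\eta$.
\item[(P2)] (See \cite[Theorem 6.10]{CSSWW}, and \cite{HKW} for arbitrary separable nuclear algebras.) Let $D,E\subseteq B(K)$ be C$^*$-algebras, where $D$ is separable and has nuclear dimension at most one. Suppose that every contraction in $D$ is at distance less than $\gamma(\eta)$ from $E$. Then, for every finite set $\mathcal F$ of contractions in $D$, there is a $^*$-homomorphism $\psi:D\to E$ with $\|\psi(x)-x\|\leq\eta$ for all $x\in\mathcal F$.
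\end{enumerate}
We shall use (P2) only when $D$ is generated by a single positive element.\smallskip

Let us fix the setting for the next two lemmas. Put $\varepsilon=10^{-3}$. Let $A$ and $B$ be C$^*$-subalgebras of a unital C$^*$-algebra $C$, both containing its unit, with $d(A,B)<\gamma(\varepsilon/2)$. We let $C$ act on a Hilbert space $K$ in its universal representation, so that $C''=C^{**}$, and we put $\mathcal M=A''$ and $\mathcal N=B''$. Kaplansky's density theorem and the weak$^*$ compactness of balls give $d(\mathcal M,\mathcal N)\leq d(A,B)$. Conjugation by the unitary in (P1) is a $^*$-isomorphism $\theta:\mathcal M\to\mathcal N$. Applied coordinatewise, it satisfies
\begin{equation}\label{eq theta}
\|\theta(x)-x\|\leq\varepsilon\|x\|\qquad(x\in\mathcal M^n,\ n\geq1).
\end{equation}
The situation is symmetric: we may interchange $A$ and $B$ and replace $\theta$ by $\theta^{-1}$.\smallskip

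To return from $\mathcal N$ to $B$ we use a standard consequence of the Hahn-Banach separation theorem. Recall that the bidual of the column space $C^p$ is $(C^{**})^p$.

\begin{enumerate}
\item[(HB)] If the weak$^*$ closure in $(C^{**})^p$ of a convex set $\mathcal K\subseteq C^p$ contains an element of norm less than $t$, then so does $\mathcal K$.
\end{enumerate}

The first lemma transfers a weight from $A$ to $B$, with errors independent of its norm and of the norm of its inverse. The Gaussian averaging in the proof is a familiar device from modular theory.

\begin{lemma}\label{l weight}
For every positive invertible $g\in A$ there exist $k\in B$ and $u,v\in\mathcal N$ such that
$$ku=v\,\theta(g),\qquad\|v-1\|\leq4\varepsilon,\qquad\|u-1\|\leq6\varepsilon.$$
\end{lemma}

\begin{proof}
Apply (P2) to $D=C^*(g)$, $E=B$ and a finite $\frac\varepsilon4$-net of the compact set $\{g^{it}:|t|\leq1\}$. We obtain a $^*$-homomorphism $\psi:C^*(g)\to B$ with $\|\psi(g^{it})-g^{it}\|\leq\varepsilon$ for $|t|\leq1$. The case $t=0$ shows that $\psi$ is unital. Thus $k=\psi(g)$ and $\ell=\theta(g)$ are positive invertible elements of $\mathcal N$, and $\|k^{it}-\ell^{it}\|\leq2\varepsilon$ for $|t|\leq1$. By the group law, $\|k^{it}-\ell^{it}\|\leq2\varepsilon(1+|t|)$ for every real $t$.\smallskip

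The $\mathcal N$-valued function $F(z)=k^{iz}\ell^{-iz}$ is entire and bounded on horizontal strips. For real $t$ it satisfies
$$\|F(t)-1\|\leq2\varepsilon(1+|t|),\qquad F(t+i)=k^{-1}F(t)\,\ell.$$
Let $G(z)=(2\pi)^{-1/2}e^{-z^2/2}$, and put $v=\int_{\mathbb R}F(t)G(t)\,dt$ and $u=k^{-1}v\ell$. By Cauchy's theorem,
$$u=\int_{\mathbb R}F(t+i)G(t)\,dt=\int_{\mathbb R}F(t)G(t-i)\,dt.$$
Both $G(t)$ and $G(t-i)$ have integral one, $|G(t-i)|=\sqrt e\,G(t)$, and $\int_{\mathbb R}(1+|t|)G(t)\,dt<1.8$. Hence $\|v-1\|\leq3.6\,\varepsilon$ and $\|u-1\|\leq3.6\sqrt e\,\varepsilon\leq6\varepsilon$.
\end{proof}

\begin{lemma}\label{l weighted}
Let $a\in A^n_{\sa}$, and let $g\in A$ be a positive invertible element with $\|ag\|\leq1$. Then there exist $b\in B^n_{\sa}$ and $v\in\mathcal N$ such that
$$\|v-1\|\leq4\varepsilon,\qquad\|(bv-\theta(a))\,\theta(g)\|\leq20\varepsilon.$$
\end{lemma}

\begin{proof}
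Take $k,u,v$ as in Lemma \ref{l weight}, and put $b_0=(v^{-1})^*\theta(a)v^{-1}\in\mathcal N^n_{\sa}$. Since $k=v\theta(g)u^{-1}$, we have $b_0k=(v^{-1})^*\theta(ag)u^{-1}$. Therefore
$$\|b_0k-\theta(ag)\|\leq\frac1{(1-4\varepsilon)(1-6\varepsilon)}-1<11\varepsilon,$$
and \eqref{eq theta} gives $\|b_0k-ag\|<12\varepsilon$.\smallskip

The set $\{bk-ag:b\in B^n_{\sa}\}\subseteq C^n$ is convex. Its weak$^*$ closure contains $b_0k-ag$, because $B^n_{\sa}$ is weak$^*$ dense in $\mathcal N^n_{\sa}$. By (HB) there is $b\in B^n_{\sa}$ with $\|bk-ag\|<12\varepsilon$. Finally, $bv\theta(g)=bku$, and
\begin{align*}
\|bku-\theta(ag)\|&\leq\|bk\|\,\|u-1\|+\|bk-ag\|+\|ag-\theta(ag)\|\\
&\leq6\varepsilon(1+12\varepsilon)+13\varepsilon\leq20\varepsilon.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{t KK universal}
There exists an absolute constant $\gamma_0>0$ such that $\rr(A)=\rr(B)$ whenever $A$ and $B$ are C$^*$-algebras on the same Hilbert space and $d(A,B)<\gamma_0$.
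\end{theorem}

\begin{proof}
Let $\gamma_0=\frac14\gamma(\varepsilon/2)$. By $(ii)$, after adjoining units we are in the setting fixed above, with $C=C^*(A,B)$. By symmetry, it suffices to prove, for every $n\geq1$, that $\rr(A)<n$ implies $\rr(B)<n$.\smallskip

Fix $b\in B^n_{\sa}$ and $\delta>0$. Put $g=(|b|^2+\delta^2)^{-1/2}\in B$, so that $\|bg\|\leq1$. Use Lemma \ref{l weighted} with the roles of $A$ and $B$ interchanged, and apply $\theta$ to its conclusion. This gives $a\in A^n_{\sa}$ and $v_1\in\mathcal N$ with $\|v_1-1\|\leq4\varepsilon$ and $\|(\theta(a)v_1-b)g\|\leq20\varepsilon$. Since $\rr(A)<n$, after a small change of $a$ we may assume that $a$ is unimodular and that
\begin{equation}\label{eq first}
\|(\theta(a)v_1-b)g\|\leq21\varepsilon.
\end{equation}

Next apply Lemma \ref{l weighted} to $a$ and the weight $|a|^{-1}$. We get $c\in B^n_{\sa}$ and $v_2\in\mathcal N$ with $\|v_2-1\|\leq4\varepsilon$ and
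\begin{equation}\label{eq second}
\|(cv_2-\theta(a))\xi\|\leq20\varepsilon\,\|\theta(a)\xi\|\qquad(\xi\in K).
\end{equation}
Since $\theta(a)$ is bounded below and $v_2$ is invertible, $c$ is unimodular. The element $v=v_2v_1\in\mathcal N$ satisfies $\|v-1\|\leq9\varepsilon$. By \eqref{eq first} and \eqref{eq second},
$$\|(cv-b)g\|\leq20\varepsilon\,\|\theta(a)v_1g\|+21\varepsilon\leq20\varepsilon(1+21\varepsilon)+21\varepsilon\leq42\varepsilon.$$

We now replace $v$ by an element of $B$. The columns of length $n+1$ formed by $x-1$ and $(cx-b)g$, with $x\in B$, make up a convex subset of $C^{n+1}$. Its weak$^*$ closure contains the column corresponding to $x=v$, whose norm is at most $(9^2+42^2)^{1/2}\varepsilon<43\varepsilon$. By (HB) there is $x\in B$ with
$$\|x-1\|<43\varepsilon,\qquad\|(cx-b)g\|<43\varepsilon.$$
In particular $x$ is invertible, so $c'=x^*cx$ is a unimodular element of $B^n_{\sa}$. Furthermore,
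$$\|(c'-b)g\|\leq\|x^*-1\|\,\|cxg\|+\|(cx-b)g\|\leq43\varepsilon(1+43\varepsilon)+43\varepsilon<\tfrac14.$$
It follows that
$$\|(c'-b)\xi\|\leq\tfrac14\|g^{-1}\xi\|\leq\tfrac14\big(\|b\xi\|+\delta\|\xi\|\big)\qquad(\xi\in K).$$
Lemma \ref{l relative}, applied in $B$, yields $\alpha(b)\leq2\sqrt n\,\delta$. Since $\delta>0$ was arbitrary, $\alpha(b)=0$. Hence $\rr(B)<n$.
\end{proof}

\begin{remark}\label{r open}
We have made no attempt to optimize the constants $\kappa_n$. For the stable rank, the quantity analogous to $\omega_n(A)$ takes only the values $0$ and $1$ (see \cite{Ror} and \cite{FR}). We do not know whether the same is true of $\omega_n(A)$, or even whether $\kappa_n$ can be replaced in Theorem \ref{t gap} by a constant independent of $n$. The proof of Theorem \ref{t KK universal} avoids this question, because in Lemma \ref{l relative} the length $n$ affects only the conclusion, where $\delta$ is at our disposal. We also do not know whether the constants $\eta_n$ in Corollary \ref{c BM} can be chosen independently of $n$.
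\end{remark}

\end{document}
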